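\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{A short proof for two, three and four consecutive\\
moderate gaps between zeta zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang\'on, Ross, Tang and Zhao proved unconditionally that runs of two, three
and four consecutive gaps between zeta zeros, each at least a quarter of the
mean spacing, have lower densities at least $0.3450\ldots$, $0.1812\ldots$
and $0.0175\ldots$. We give a short proof, which also improves the constants
to $1/2$, $2/7$ and $1/21$. A polar decomposition turns the pair correlation
sum into a sum of squares indexed by pairs of zeros, and the Cauchy--Schwarz
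inequality then treats one gap at a time. No eigenvalue inequalities, cluster
decompositions, smoothing or extremal kernels are needed.
\end{abstract}

\section{Introduction}

Let $0<\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the
nontrivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$, and let $N(T)$ be the
number of them up to $T$. Zeros are always counted with multiplicity. Let
$w_\ell(T,c)$ be the number of indices $1\le m\le N(T)-\ell$ such that
\[
\gamma_{j+1}-\gamma_j\ge \frac{2\pi c}{\log T}
\qquad\text{for all } m\le j<m+\ell .
\]

\paragraph{Known results.}
Assuming the Riemann hypothesis and the pair correlation conjecture, Gonek and
Sahay \cite{GoSa} showed that such runs have positive lower density for every
$\ell$, if $c$ is small enough. Ang\'on, Ross, Tang and Zhao
\cite[Theorem~1]{ARTZ} proved the following unconditionally.

\begin{thmA}
Let $C_{\mathrm{MT}}=\frac12+\frac1{\sqrt2}\cot\frac1{\sqrt2}=1.32749\ldots$.
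For $0<c\le\frac14$ and $\ell\in\{2,3,4\}$,
\[
\liminf_{T\to\infty}\frac{w_\ell(T,c)}{N(T)}
\ge 1-\frac{\ell+2}{2}\,(C_{\mathrm{MT}}-1).
\]
\end{thmA}

The three bounds are $0.3450\ldots$, $0.1812\ldots$ and $0.0175\ldots$.
Independently, Lamzouri \cite{La2} obtained the proportions $0.50875$,
$0.345$, $0.1812$, $0.0175$ for $\ell=2,3,4,5$, at the smaller thresholds
$c=\frac16$, $0.1458$, $0.1299$, $0.1182$ respectively. He also obtained
$0.6552$ for $\ell=2$ and some $c>0$. Both papers build on the proofs in
\cite{AF,La1} that more than two thirds of the zeros are simple and on the
critical line.

\paragraph{What is new.}
We give a simpler proof of Theorem A, in a stronger form.

\begin{theorem}\label{main}
For every $0<c\le\frac14$,
\[
\liminf_{T\to\infty}\frac{w_\ell(T,c)}{N(T)}\ge
\begin{cases}
1/2, & \ell=2,\\
2/7=0.2857\ldots, & \ell=3,\\
1/21=0.0476\ldots, & \ell=4.
\end{cases}
\]
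\end{theorem}

Each constant exceeds the corresponding one in Theorem A, so Theorem A follows
in full. (Theorem~\ref{main} neither implies nor follows from Lamzouri's
results for smaller $c$.)

The new ingredient is Lemma~\ref{squares}. On the Riemann hypothesis,
Montgomery's pair correlation sum \cite{Mo} has nonnegative terms, so one can
keep the terms that come from neighbouring zeros and discard the rest.
Lemma~\ref{squares} allows this unconditionally. Section~\ref{compare}
compares the proof with the earlier ones and credits the ideas taken from them.

\paragraph{What is quoted.}
We use the symmetry $\rho\mapsto1-\bar\rho$ of the zeros, the formula
$N(T)\sim\frac{T}{2\pi}\log T$, and the unconditional form of Montgomery's
theorem due to Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh. The same
theorem underlies \cite{ARTZ} and \cite{La2}.

\begin{thmB}
Put $L=\log T$ and, for real $\alpha$,
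\[
F(\alpha)=\frac{2\pi}{TL}
\sum_{\substack{\rho,\rho'\\ 0<\gamma,\gamma'\le T}}
T^{\alpha(\rho-\rho')}\,\frac{4}{4-(\rho-\rho')^2}.
\]
Then $F$ is even, and $F(\alpha)=(1+o(1))\,LT^{-2\alpha}+\alpha+o(1)$ as
$T\to\infty$, uniformly for $0\le\alpha\le1$.
\end{thmB}

This is \cite[Theorem~1]{BGST1} with weaker error terms. The form above is
unaffected by the correction to the error terms in \cite[Section~3]{BGST2}.

\section{The proof}

The first three steps concern any finite list $z_1,\dots,z_N$ of complex
numbers that is invariant under conjugation, with multiplicities. Put the real
entries first and call them $x_1\le\dots\le x_n$; repetitions are allowed.
Match the other indices into $b$ pairs $\{j,j'\}$ with $z_{j'}=\bar z_j$, and
set $j'=j$ for $j\le n$. Thus $N=n+2b$. Define
\[
K(z)=\frac{\sin\pi z}{\pi z}=\int_{-1/2}^{1/2}e^{2\pi izu}\,du,
\qquad
S=\sum_{j,k=1}^N K(z_j-z_k)^2 .
\]
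Among the gaps $x_{j+1}-x_j$ $(1\le j<n)$, let $s$ be the number in
$[0,\frac14)$ and $t$ the number in $[\frac14,\frac12)$.

We write $e_1,\dots,e_N$ for the standard basis of $\mathbb C^N$, and
$X\preceq Y$ when $Y-X$ is positive semidefinite.

\subsection*{Step 1. Writing $S$ as a sum of squares}

\begin{lemma}\label{squares}
There is a Hermitian $N\times N$ matrix $B$ such that
$S=\sum_{j,k}|B_{jk}|^2$ and
\begin{itemize}
\item[\rm(a)] $v^*Bv\ge4$ for $v=e_j-e_{j'}$, when $j>n$;
\item[\rm(b)] $B_{jj}\ge1$, when $j\le n$;
\item[\rm(c)] $v^*Bv\ge2+2K(x_{j+1}-x_j)$ for $v=e_j-e_{j+1}$, when $j<n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H_{jk}=K(z_j-\bar z_k)$. This is the Gram matrix of the functions
$e^{2\pi iz_ju}$ in $L^2[-\frac12,\frac12]$, so $H=R^*R$ for some square
matrix $R$. Let $J$ be the permutation matrix with $Je_j=e_{j'}$. Then
$(HJ)_{jk}=K(z_j-z_k)$. Since $K$ is even and $K(0)=1$,
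\[
\tr(HJ)=N,\qquad \tr(HJHJ)=S .
\]

The matrix $P=\frac12(I+J)$ is an orthogonal projection, and $J\preceq P$
because $P-J=I-P$. Take a polar decomposition $RP=UM$, with $U$ unitary and
$M$ Hermitian. Replacing $R$ by $U^*R$ does not change $R^*R$, so we may
assume that $RP$ is Hermitian. Then
\[
RJR^*\preceq RPR^*=(RP)(RP)^*=(RP)^*(RP)=PHP .
\]

Put $B=2I-RJR^*$. It is Hermitian, and
\[
\sum_{j,k}|B_{jk}|^2=\tr B^2=4N-4\tr(HJ)+\tr(HJHJ)=S .
\]
Moreover $v^*Bv\ge2\|v\|^2-(Pv)^*H(Pv)$ for every $v$. In (a) we have $Pv=0$.
In (b) we take $v=e_j$, for which $Pv=v$ and $v^*Hv=1$. In (c) we have $Pv=v$
and $v^*Hv=2-2K(x_{j+1}-x_j)$.
\end{proof}

\subsection*{Step 2. Bounding the conjugate pairs and the short gaps}

\begin{lemma}\label{cost}
We have $2b+\frac75s+\frac7{10}t\le S-N+1$.
\end{lemma}

\begin{proof}
For each of the $b$ pairs $\{j,j'\}$, part (a) shows that the absolute values
of $B_{jj}$, $B_{jj'}$, $B_{j'j}$, $B_{j'j'}$ sum to at least $4$. By
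Cauchy--Schwarz, so do their squares.

For $1\le j<n$ put
\[
q_j=\tfrac12B_{jj}^2+\tfrac12B_{j+1,j+1}^2+2|B_{j,j+1}|^2 .
\]
By (b), $q_j\ge1$. By (c) and Cauchy--Schwarz,
\[
2+2K(x_{j+1}-x_j)\le B_{jj}+B_{j+1,j+1}+2|B_{j,j+1}|\le\sqrt{6q_j}.
\]
The function $K$ decreases on $[0,\frac12]$, with
$K(\frac14)=2\sqrt2/\pi>0.9$ and $K(\frac12)=2/\pi>0.6$. Hence
\[
q_j>\frac{3.8^2}{6}>1+\frac75\quad\text{if }x_{j+1}-x_j<\tfrac14,
\qquad
q_j>\frac{3.2^2}{6}>1+\frac7{10}\quad\text{if }x_{j+1}-x_j<\tfrac12 .
\]
The pairs and the $q_j$ together use each term $|B_{jk}|^2$ of $S$ with total
weight at most $1$ (recall that $|B_{j,j+1}|=|B_{j+1,j}|$). Therefore
\[
S\ge4b+\sum_{1\le j<n}q_j\ge4b+(n-1)+\tfrac75s+\tfrac7{10}t .
\]
Now substitute $n=N-2b$.
\end{proof}

\subsection*{Step 3. Counting runs}

Let $y_1\le\dots\le y_N$ be the real parts of all the $z_j$, in increasing
order. Let $W_\ell$ be the number of $1\le m\le N-\ell$ for which the $\ell$
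gaps between $y_m,\dots,y_{m+\ell}$ are all at least $\frac14$.

\begin{lemma}\label{count}
For $\ell\ge2$ we have $W_\ell\ge N-\ell-\big((\ell+1)b+\ell s+t\big)$.
\end{lemma}

\begin{proof}
Call an index $1\le j\le n-\ell$ \emph{good} if the $\ell$ gaps between
$x_j,\dots,x_{j+\ell}$ are all at least $\frac14$ and the first of them is at
least $\frac12$. A gap in $[0,\frac14)$ rules out at most $\ell$ indices, and
a gap in $[\frac14,\frac12)$ rules out at most one. So at least
$n-\ell-\ell s-t$ indices are good. To each good $j$ attach the open interval
\[
E_j=\big(x_{j+1}-\tfrac14,\ x_{j+\ell-1}+\tfrac14\big).
\]
If $j$ and $k$ are good and $k\ge j+\ell-1$, then
$x_{k+1}-\frac14\ge x_k+\frac14\ge x_{j+\ell-1}+\frac14$, so $E_j$ and $E_k$
are disjoint. Thus a real number lies in at most $\ell-1$ of the intervals.
Discard every $j$ for which $E_j$ contains the real part of one of the $b$
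conjugate pairs. The number of good indices that remain is at least
\[
n-\ell-\ell s-t-(\ell-1)b=N-\ell-\big((\ell+1)b+\ell s+t\big).
\]

For a remaining $j$, the terms of $y_1,\dots,y_N$ in $E_j$ are exactly
$x_{j+1},\dots,x_{j+\ell-1}$, each occurring once. So they are
$y_{m+1},\dots,y_{m+\ell-1}$ for some $m$. Since $x_j$ and $x_{j+\ell}$ lie on
opposite sides of $E_j$, the terms $y_m$ and $y_{m+\ell}$ exist. They lie
outside $E_j$, so $m$ is counted by $W_\ell$. Finally, $m$ determines $j$,
because the value $y_{m+1}=x_{j+1}$ occurs only once.
\end{proof}

Let $\lambda_\ell=\max\{\frac{\ell+1}2,\frac{5\ell}7\}$. For $\ell\ge2$,
comparing coefficients gives
$(\ell+1)b+\ell s+t\le\lambda_\ell\,(2b+\frac75s+\frac7{10}t)$. Hence, by
Lemmas~\ref{cost} and~\ref{count},
\begin{equation}\label{finite}
W_\ell\ge N-\ell-\lambda_\ell\,(S-N+1).
\end{equation}

\subsection*{Step 4. The zeros of $\zeta$}

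\begin{proof}[Proof of Theorem~\ref{main}]
Take for our list the $N=N(T)$ numbers
\[
z_\rho=\frac{L}{2\pi i}\Big(\rho-\frac12\Big),\qquad 0<\gamma\le T .
\]
It is invariant under conjugation, since $\overline{z_\rho}=z_{1-\bar\rho}$.
Also $\re z_\rho=\gamma L/(2\pi)$, so
$W_\ell=w_\ell(T,\frac14)\le w_\ell(T,c)$.

For $z=z_\rho-z_{\rho'}$ we have $e^{2\pi i\alpha z}=T^{\alpha(\rho-\rho')}$
and $(\rho-\rho')^2=-4\pi^2z^2/L^2$. Thus
\[
\frac{4-(\rho-\rho')^2}{4}\,K(z)^2
=K(z)^2+\frac{\sin^2\pi z}{L^2}
=\int_{-1}^1(1-|\alpha|)e^{2\pi i\alpha z}\,d\alpha
+\frac{2-e^{2\pi iz}-e^{-2\pi iz}}{4L^2}.
\]
Multiply by $4/(4-(\rho-\rho')^2)$ and sum over $\rho$ and $\rho'$. This gives
the exact identity
\[
\frac{2\pi}{TL}\,S=2\int_0^1(1-\alpha)F(\alpha)\,d\alpha
+\frac{F(0)-F(1)}{2L^2}.
\]
Now apply Theorem B. The last term is $O(1/L)$, while
\[
2\int_0^1(1-\alpha)Le^{-2\alpha L}\,d\alpha\to1,
\qquad
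2\int_0^1(1-\alpha)\alpha\,d\alpha=\frac13 .
\]
So $S=(\frac43+o(1))N(T)$, and \eqref{finite} yields
\[
\liminf_{T\to\infty}\frac{w_\ell(T,c)}{N(T)}\ge1-\frac{\lambda_\ell}{3}.
\]
Since $\lambda_2=\frac32$, $\lambda_3=\frac{15}7$ and $\lambda_4=\frac{20}7$,
the right side is $\frac12$, $\frac27$ and $\frac1{21}$ respectively.
\end{proof}

\section{Comparison with the earlier proofs}\label{compare}

\paragraph{What has been removed.}
\begin{enumerate}
\item \emph{The spectral and Hilbert space apparatus.}
The proof in \cite{ARTZ} builds a real Hilbert space and a truncated quadratic
function of a matrix. It then applies Sylvester's law of inertia, von
Neumann's trace inequality and a superadditivity theorem for convex trace
functions. The proof in \cite{La2} uses nested subspaces that depend on how
the zeros cluster, an adapted Gram--Schmidt basis, and Bessel and Parseval
estimates for each type of vector. Here one polar decomposition suffices.

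\item \emph{The case analysis.}
Both earlier proofs separate simple from multiple zeros, form maximal clusters
of close simple zeros, cut these into pairs and triples, and estimate pairs
and triples separately. They then track the clusters while counting runs. Here
every gap between critical zeros is treated by the same inequality. A multiple
critical zero just gives gaps of length $0$, and coinciding ordinates need no
special treatment.

\item \emph{The extremal kernel and the smoothing.}
Both earlier proofs use smooth approximations to the Montgomery--Taylor window
and a second limit to remove the smoothing. In \cite{ARTZ} this window is
essential, because the bound for $\ell=4$ vanishes if $C_{\mathrm{MT}}$ is
replaced by $\frac43$. Inequality \eqref{finite} is strong enough for the
plain Fej\'er kernel $K^2$, and the only kernel values needed are
$K(\frac14)$ and $K(\frac12)$.
\end{enumerate}

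\paragraph{What has been borrowed.}
Encoding the zeros in a Hermitian matrix with known trace and
Hilbert--Schmidt norm is the idea of the argument found by Claude and verified
by Alp\"oge and Furman \cite{AF}. The formulation with conjugation-invariant
multisets and exponentials is Lamzouri's \cite{La1}. Both \cite{ARTZ} and
\cite{La2} use the fact that close critical zeros increase $S$, and both count
runs among critical zeros before putting the other zeros back. The second
threshold $\frac12$ in Lemma~\ref{count} adapts an observation in \cite{La2}:
a point cannot be closer than $c$ to both ends of a gap of length at least
$2c$. Summing a local inequality over overlapping sets of consecutive zeros
also occurs in computer-assisted work on simple zeros; see \cite{Kn} and its
references.

The weighted Fej\'er sum in Step~4 goes back to Montgomery \cite{Mo} and,
unconditionally, to Aryan \cite{Ar}. Our removal of the weight is the Fej\'er
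kernel version of the device in \cite[Section~3]{La1}. Goldston and Suriajaya
\cite{GoSu} remove it in a similar way when the zeros lie in a narrow box.

\end{document}
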